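\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{{\bf 1}_N}
\newcommand{\pr}{\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\head}[1]{\par\vspace{5mm}\noindent{\bf #1}\par\nopagebreak}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf\Large Existence and Classification of\\[2mm]
Maximally Non-Abelian Vortices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all finite-energy solutions of the $S(U(N)\times U(N))$ vortex
equations of Manton and Sakai on the flat plane, and on a hyperbolic plane of
any curvature. This settles their conjecture about the master equations for
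any finite number of vortices. Solutions exist, but are unique only when data
at infinity are fixed, and on the flat plane these data must obey a stability
condition. There, $k$ vortices at distinct points correspond to $k$
reflections in $U(N)$, whose product is the holonomy at infinity.
\end{abstract}

\head{1.\ Introduction}

Non-abelian vortices are best understood in theories whose vacuum breaks the
gauge group completely \cite{HT,ABEKY,EINOS}. By reducing the self-dual
$SU(2N)$ Yang--Mills equations on $\Sigma\times S^2$, Manton and Sakai
\cite{MS} obtained a model of a different kind on the surface $\Sigma$. It has
gauge group $S(U(N)\times U(N))$ and a bifundamental Higgs field, and its
vacuum leaves $SU(N)$ unbroken. They considered the flat plane $\R^2$, and the
hyperbolic plane $\HH^2$ of curvature $-\frac12$, where the equations are
integrable. Their solutions are diagonal embeddings of Witten's abelian
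vortices \cite{Witten}. They also derived master equations depending on a
holomorphic moduli matrix $H_0(z)$, and conjectured that each $H_0$ determines
exactly one solution.

The integrable case was taken much further by Eto, Fujimori, Nitta and Ohashi
\cite{EFNO}, who found the full family of explicit solutions from the ADHM
construction. That method relies on a conformal equivalence with a domain in
$\R^4$, so it is tied to one value of the curvature. On $\R^2$ we know of no
earlier existence proof for a finite-energy solution that is not a sum of
abelian vortices.

There is also a general theory. On a compact surface the equations are the
coupled vortex equations, whose solutions correspond to polystable holomorphic
triples \cite{GP,BGP}, and there is a version with marked points \cite{BiGP}.
Wang \cite{Wang} studied their Dirichlet problem and obtained existence
results on a class of non-compact spaces, including negatively curved ones.
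Venugopalan and Woodward \cite{VW} classified vortices on $\R^2$ for general
gauge groups, assuming that the unbroken group is finite. That assumption
fails here, and the holonomy at infinity can vary continuously. In a related
model with an unbroken $U(1)$, Evslin et al.\ \cite{EKNOV} computed such a
holonomy in perturbation theory, and observed that growth exponents at
infinity must be supplied along with the moduli matrix.

In this paper we classify the finite-energy solutions for every $N$ and every
vortex number $k$, allowing coincident vortices. On a hyperbolic plane of
arbitrary curvature, the conjecture holds once a boundary condition is added
(Theorem 1). Our main result concerns $\R^2$, where the solutions correspond
to polynomial moduli matrices with real weights, subject to explicit
inequalities (Theorem 2). For distinct vortex positions, these data are
equivalent to $k$ reflections in $U(N)$ (Theorem 3). We deduce that for
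$N\ge2$ there are irreducible solutions on $\R^2$ exactly when $k\ge N$, and
we determine all possible holonomies. Uniqueness in the form originally
conjectured fails on both surfaces whenever $N,k\ge2$. Our correspondences are
bijections of sets, and they do not give the fields in closed form.

Several tools are borrowed. We exhaust $\Sigma$ by discs and use Donaldson's
solution of the Dirichlet problem \cite{Don92}, as Mochizuki does for
analytically stable bundles on spaces of infinite volume \cite{Moc}. We
compare solutions using an identity of Simpson's type \cite{Sim88}, and
identify a limit through a non-zero morphism, as in Donaldson's proof of the
Narasimhan--Seshadri theorem \cite{Don83}. What controls the limit on $\R^2$
is a pointwise bound on the non-abelian Higgs field in terms of the abelian
vortex with the same zeros.

\head{2.\ Bogomolny equations and bounds on the Higgs field}

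The metric on $\Sigma$ is $\sigma\,dz\,d\zb$, with Laplacian
$\Delta=\frac4\sigma\pr_z\pr_\zb$. Either $\Sigma=\R^2$ and $\sigma=1$, or
$\Sigma=\HH^2$ is the unit disc with $\sigma=8\ell^2/(1-|z|^2)^2$. Here
$\ell>0$ is arbitrary, and $\ell=1$ is the integrable case. The fields are
unitary connections $A,\wt A$ on rank $N$ bundles $E,\wt E$, and a Higgs field
$H:E\to\wt E$. With $P=H^\dagger H$ and $F_{z\zb}=[D_z,D_\zb]$, the Bogomolny
equations of \cite{MS} are
\begin{equation}
F_{z\zb}=\frac\sigma8(P-\one)\,,\qquad
\wt F_{z\zb}=\frac\sigma8(\one-HH^\dagger)\,,\qquad
D_\zb H=0\,.
\label{bog}
\end{equation}
They imply $\Tr(F+\wt F)=0$, so the overall $U(1)$, which acts trivially on
$H$, can be gauged away. The groups $S(U(N)\times U(N))$ and $U(N)\times U(N)$
therefore give the same gauge classes of solutions, and we use the latter.

By a {\it vortex solution} we mean a smooth solution with $P\to\one$ at
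infinity. We show below that this is equivalent to finite energy. As $\det H$
is a holomorphic section of a line bundle, it then has finitely many zeros
$z_1,\dots,z_k$, counted with multiplicity. These are the vortex positions. A
solution is {\it irreducible} if it is not an orthogonal direct sum of
solutions of smaller rank. We write $|X|^2=\Tr X^\dagger X$, and $C$ denotes a
positive constant that may change from line to line.

A holomorphic section $s$ of a unitary bundle with curvature $F$ satisfies
\begin{equation}
\pr_z\pr_\zb|s|^2=|D_zs|^2-s^\dagger F_{z\zb}\,s\,.
\label{bochner}
\end{equation}
Similarly, $D_\zb D_zH=HF_{z\zb}-\wt F_{z\zb}H=\frac\sigma4H(P-\one)$, and
$F_{z\zb}$ commutes with $P$, so
\begin{equation}
D_\zb D_zP=D_zD_\zb P=(D_zH)^\dagger D_zH+\frac\sigma4P(P-\one)\,.
\label{DDP}
\end{equation}

Let $\lambda$ be the largest eigenvalue of $P$. At a point $x$ where
$\lambda>0$, take a unit eigenvector $v$ for $\lambda$, extend it by radial
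parallel transport, and set $p=v^\dagger Pv$. Then $p\le\lambda$, with
equality at $x$. At $x$ we have $|\pr_zp|^2\le p\,|(D_zH)v|^2$, so (\ref{DDP})
gives
\begin{equation}
\Delta\log p\ge p-1\quad\hbox{at }x\,.
\label{logp}
\end{equation}
Thus $\lambda$ has no interior local maximum greater than 1. It follows that
\begin{equation}
P\le\one\,,\qquad F_{z\zb}\le0\le\wt F_{z\zb}
\label{upper}
\end{equation}
for every vortex solution, and for every solution on a closed disc with
$P\le\one$ on the boundary.

The bound (\ref{upper}) gives compactness. The curvatures are bounded, so on
small discs Uhlenbeck's Coulomb gauge \cite{Uhl} bounds $A$ and $\wt A$ in
$W^{1,4}$. Elliptic regularity for (\ref{bog}) then bounds all covariant
derivatives of $H$ in the interior. Consequently, a sequence of solutions
obeying (\ref{upper}), on discs exhausting $\Sigma$, has a subsequence that
converges smoothly on compact sets in radial gauge. Any locally bounded
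sequence of sections, holomorphic for these connections, also has a convergent
subsequence.

For a lower bound, set $u=\log\det P$. Taking traces in (\ref{bog}),
\begin{equation}
\Delta u=\Tr(P-\one)+4\pi\sum_j\delta_{z_j}\,.
\label{ueq}
\end{equation}
On $\R^2$, Taubes' equation
$\Delta u_*=e^{u_*}-1+4\pi\sum_j\delta_{z_j}$ has a solution $u_*\le0$ that
decays exponentially \cite{JT}. The eigenvalues of $P$ lie in $[0,1]$, so
$\Tr(P-\one)\le\det P-1$. The smooth function $u-u_*$ therefore obeys
$\Delta(u-u_*)\le e^u-e^{u_*}$, and has no negative interior minimum. Hence
\begin{equation}
e^{u_*}\one\le(\det P)\one\le P\le\one\,.
\label{lower}
\end{equation}
This holds for every vortex solution on $\R^2$, and for every solution on a
closed flat disc with $P=\one$ on the boundary. In particular, the curvatures
of a vortex solution on $\R^2$ decay exponentially.

We now compare our boundary condition with finiteness of the energy. For a
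solution of (\ref{bog}), the energy is a positive combination of
\begin{equation}
\int\sigma\Tr(\one-P)^2\,d^2x\qquad\hbox{and}\qquad\int|D_zH|^2\,d^2x\,.
\label{energy}
\end{equation}
About any point, and for any $T\ge1$, there is a compactly supported cutoff
$0\le\eta\le1$, equal to 1 within geodesic distance $T$, with
$|\nabla\eta|+|\Delta\eta|\le C/T$.

For a vortex solution, let $\mu(\rho)$ be the mean of $u$ on $|z|=\rho$. Once
this circle encloses the zeros, (\ref{ueq}) gives
\[
2\pi\rho\,\mu'(\rho)=4\pi k-\int_{|z|<\rho}\sigma\Tr(\one-P)\,d^2x\,.
\]
The right side is non-increasing. It cannot become negative, because $\mu\le0$
and $\mu\to0$. So $\sigma\Tr(\one-P)$ is integrable, and the first integral in
(\ref{energy}) is finite. Integrating the trace of (\ref{DDP}) against $\eta$
bounds $\int\eta|D_zH|^2$ by $C\int\sigma\Tr(\one-P)$, so the second is finite
too.

Conversely, take any solution on $\Sigma$. At a positive maximum of
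$\eta^2\lambda$, (\ref{logp}) gives $\lambda-1\le-2\Delta\log\eta$, and so
$\eta^2\lambda\le1+C/T$. Letting $T\to\infty$ proves (\ref{upper}). Since
$\Sigma$ is homogeneous, the local estimates above bound the gradient of
$\Tr(\one-P)^2$ uniformly. If the energy is finite, this function is also
integrable, so it tends to zero at infinity.

\head{3.\ Moduli matrix and master equations}

Choose global holomorphic frames of $E$ and $\wt E$, with Gram matrices $h$
and $\wt h$. In these frames $H$ is a holomorphic matrix $H_0(z)$, the moduli
matrix, and $P$ is represented by $h^{-1}H_0^\dagger\wt hH_0$. Equations
(\ref{bog}) become the master equations
\begin{equation}
\begin{split}
\pr_\zb(h^{-1}\pr_zh)&=\frac\sigma8\bigl(\one-h^{-1}H_0^\dagger\wt hH_0\bigr)\,,\\
\pr_\zb(\wt h^{-1}\pr_z\wt h)&=\frac\sigma8\bigl(H_0h^{-1}H_0^\dagger\wt h-\one\bigr)\,.
\end{split}
\label{master}
\end{equation}
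Their traces show that $\log(\det h\det\wt h)$ is harmonic. It can be set to
zero by multiplying both frames by one holomorphic function, which does not
change $H_0$. The variables of \cite{MS} are then given by
$h=e^{-\psi/2}\Omega^{-1}$ and $\wt h=e^{\psi/2}\wt\Omega^{-1}$, with
$\det\Omega=\det\wt\Omega=1$. A general change of frames multiplies $H_0$ on
each side by an invertible holomorphic matrix.

We need two facts about these equations. The first is that on a closed disc in
$\Sigma$, they have a unique solution for any $H_0$ and any smooth, positive
boundary values of $h,\wt h$ (see also \cite{Wang}). This follows from
Donaldson's theorem \cite{Don92}: a holomorphic bundle over a compact K\"ahler
manifold with non-empty boundary has a unique Hermitian metric with prescribed
boundary values whose curvature is orthogonal to the K\"ahler form. Apply it
to the $SU(2)$-equivariant rank $2N$ bundle over $({\rm disc})\times S^2$
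defined by $H_0$, with invariant boundary values. By uniqueness the solution
is invariant. Invariant metrics are pairs $(h,\wt h)$, and for them the
equation reduces to (\ref{master}) \cite{GP,BGP,MS}.

The second fact compares two solutions, with Higgs fields $H$ and $H'$.
Suppose that $g:E\to E'$ and $\wt g:\wt E\to\wt E'$ are holomorphic and
$H'g=\wt gH$. Then
\begin{equation}
\pr_z\pr_\zb\bigl(|g|^2+|\wt g|^2\bigr)
=|D_zg|^2+|D_z\wt g|^2+\frac\sigma8\,|gH^\dagger-H'^\dagger\wt g|^2\,.
\label{compare}
\end{equation}
Indeed, the curvature terms from (\ref{bochner}) add up to
\[
\frac\sigma8\bigl(|gH^\dagger|^2-|H'g|^2+|H'^\dagger\wt g|^2-|\wt gH|^2\bigr)\,,
\]
and the inner product of $gH^\dagger$ with $H'^\dagger\wt g$ equals
$|H'g|^2=|\wt gH|^2$. So $|g|^2+|\wt g|^2$ is subharmonic.

\head{4.\ Vortices on the hyperbolic plane}

On $\HH^2$, one of the two frames can be normalized at the boundary.

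\begin{theorem}
Let $H_0$ be holomorphic on the unit disc, with $\det H_0$ having finitely
many zeros. For every $\ell>0$, the master equations have exactly one solution
with $h\to\one$ and $P\to\one$ as $|z|\to1$. Every vortex solution on $\HH^2$
arises in this way. Two moduli matrices give gauge equivalent solutions if and
only if $H_0'=\wt V(z)H_0U$, with $\wt V$ holomorphic and invertible, and $U$
constant and unitary.
\end{theorem}

To prove existence, let $\Pi$ be the orthogonal projector onto a line in the
kernel of $H_0(z_1)$. Dividing $H_0$ on the right by the Blaschke--Potapov
factor
\begin{equation}
\one-\Pi+\frac{z-z_1}{1-\zb_1z}\,\Pi
\label{factor}
\end{equation}
leaves a holomorphic matrix whose determinant has one zero fewer. Repeating
this gives $H_0=\wt V\Theta$, with $\wt V$ invertible and $\Theta$ a product
of $k$ such factors. After changing the frame of $\wt E$ we may take
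$H_0=\Theta$. Note that $\Theta^\dagger\Theta\le\one$, with equality on the
unit circle.

Solve (\ref{master}) on $|z|\le R<1$, with $h=\wt h=\one$ on the boundary.
Then (\ref{upper}) holds. By (\ref{bochner}), holomorphic sections of $E$ and
of the dual of $\wt E$ have subharmonic squared norms, so
$h\le\one\le\wt h$. Combining this with $P\le\one$,
\begin{equation}
\Theta^\dagger\Theta\le\Theta^\dagger\wt h\,\Theta\le h\le\one\,.
\label{sandwich}
\end{equation}
This bounds $\log\det h$ from below on and outside a fixed circle enclosing
the zeros, uniformly in $R$. The bound extends to the inside, because
$\pr_z\pr_\zb\log\det h\le N\sigma/8$. Also $\det h\det\wt h=1$, by
harmonicity. So both frames and their inverses are uniformly bounded, and a
subsequence converges as $R\to1$. The limit obeys (\ref{sandwich}), which
forces $h\to\one$ and $P\to\one$.

For uniqueness, let $(h,\wt h)$ and $(h',\wt h')$ be two such solutions.
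Applying (\ref{compare}) to the identity map in both directions, we see that
\[
\Tr\bigl(h^{-1}h'+h'^{-1}h+\wt h^{-1}\wt h'+\wt h'^{-1}\wt h\bigr)-4N
\]
is subharmonic. It tends to zero at the boundary, since $h$, $h'$,
$H_0^\dagger\wt hH_0$ and $H_0^\dagger\wt h'H_0$ all tend to $\one$. It is
non-negative, and vanishes only where the solutions agree. So they agree
everywhere.

Now take any vortex solution. Let $B$ be the scalar Blaschke product with
zeros $z_j$, and set $\phi=\frac12\log(\det P/|B|^2)$. This function is smooth
and tends to zero at the boundary. By (\ref{ueq}),
$\pr_z\pr_\zb\phi=\Tr F_{z\zb}\le0$, so $\phi\ge0$. On $|z|\le R$, Donaldson's
theorem gives a flat metric on $E$ that agrees with the given metric on the
boundary. Its parallel orthonormal frames are holomorphic, so $E$ has a
holomorphic frame with $h=\one$ on $|z|=R$. As before, $h\le\one$. The
function $\log\det h+\phi$ is harmonic and is non-negative on $|z|=R$. Hence
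$e^{-\phi}\one\le h\le\one$. A limit of these frames, as $R\to1$, has
$h\to\one$.

Two such frames differ by a holomorphic matrix $U$ with $U^\dagger U\to\one$.
By the maximum principle, $U$ and $U^{-1}$ are both contractions, so $U$ is
unitary and therefore constant. Conversely, a constant unitary $U$ preserves
the boundary condition, and the frame of $\wt E$ is unrestricted. This
completes the proof.

In the variables of \cite{MS}, the added boundary condition is
$\Omega\to\one$. To see this, note that $\det P=e^{N\psi}|\det H_0|^2$ in that
normalization. If $P\to\one$ and $H_0=\wt V\Theta$, multiplying both frames by
$(\det\wt V)^{-1/(2N)}$ turns the condition $\Omega\to\one$ into $h\to\one$.

\head{5.\ Stability and vortices on the flat plane}

On $\R^2$ the frames grow or decay like powers of $|z|$. For positive
functions or matrices, write $X\asymp Y$ if $C^{-1}Y\le X\le CY$ at large
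$|z|$.

A {\it weighted moduli matrix} $(H_0,a,b)$ consists of a polynomial
$N\times N$ matrix $H_0$ and real diagonal matrices $a,b$, such that
\begin{equation}
H_0^\dagger\,|z|^{-2b}H_0\asymp|z|^{2a}\,,\qquad\Tr a=\Tr b\,.
\label{weights}
\end{equation}
Taking determinants gives $\Tr a=\Tr b=k/2$, where $k=\deg\det H_0$. At large
$|z|$ we measure vectors in the source and target of $H_0$ with the Gram
matrices $|z|^{2a}$ and $|z|^{-2b}$. A {\it morphism} to $(H_0',a',b')$ is a
pair of polynomial matrices $(V,\wt V)$, bounded at large $|z|$ in these
norms, with $H_0'V=\wt VH_0$. An {\it equivalence} is a morphism that has an
inverse morphism.

Let $W$ be a subspace of dimension $r$ in $\C(z)^N$, the space of rational
vectors, with $0<r<N$. It defines a holomorphic subbundle over $\R^2$. Let $w$
be its Pl\"ucker vector, normalized so that the components $w_I$, labelled by
$r$-element subsets $I$, are polynomials with no common zero. Let $\wt w$ be
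the corresponding vector for $H_0W$. Then $(\bigwedge^rH_0)w$ is $\wt w$ times
a polynomial, whose degree we call $m(W)$. Define
\begin{equation}
\nu(W)=\max_I\Bigl(\deg w_I+\sum_{i\in I}a_i\Bigr)\,,\qquad
d(W)=2\nu(W)-m(W)\,.
\label{ddef}
\end{equation}
We have $|w|\asymp|z|^{\nu(W)}$, so by (\ref{weights}),
\begin{equation}
|w|\,|\wt w|\asymp|z|^{d(W)}\,.
\label{dgrowth}
\end{equation}
Thus equivalences preserve $d$. We call $(H_0,a,b)$ {\it stable} if $d(W)>0$
for all $W$, which is automatic for $N=1$. We call it {\it polystable} if it
is equivalent to a direct sum of stable weighted moduli matrices.

\begin{theorem}
Gauge classes of vortex solutions on $\R^2$ correspond bijectively to
equivalence classes of polystable weighted moduli matrices. The solution
belonging to $(H_0,a,b)$ has holomorphic frames in which its moduli matrix is
$H_0$ and
\begin{equation}
h\asymp|z|^{2a}\,,\qquad\wt h\asymp|z|^{-2b}\,.
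\label{asym}
\end{equation}
It is irreducible if and only if $(H_0,a,b)$ is stable. Parallel transport by
$A$, anticlockwise around a large circle, tends to the conjugacy class of
$e^{-2\pi ia}$.
\end{theorem}

The proof has four steps.

{\it Frames at infinity.} Take a vortex solution, write $z=\rho e^{i\theta}$,
and put $A$ in radial gauge. Then $\pr_\rho A_\theta=F_{\rho\theta}$. By
(\ref{lower}), $A_\theta$ converges exponentially fast to a connection on the
circle. A $\theta$-dependent gauge transformation on $\rho>1$ makes this limit
$it\,d\theta$, with $t$ constant and diagonal and $0\le t_i<1$. The limiting
holonomy is $e^{-2\pi it}$, and $|z|^t$ is a holomorphic frame for the
limiting connection.

Look for a holomorphic frame for $A$ of the form $|z|^tG$. In the coordinate
$\zeta=1/z$ the condition is $\pr_{\bar\zeta}G+\beta G=0$. The coefficient
$\beta$ is bounded, being an exponentially small term times powers of $|z|$.
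On a small disc about $\zeta=0$, iteration of the Cauchy transform gives an
invertible solution, H\"older continuous with every exponent less than 1.
Multiplying on the right by a constant matrix, we can arrange that $G=\one$ at
$\zeta=0$. Since $|t_i-t_j|<1$, it follows that $|z|^tG|z|^{-t}\to\one$. So
near infinity, $E$ has a holomorphic frame with Gram matrix $\asymp|z|^{2t}$.

Use this frame to extend $E$ over $\CP^1$. By the Birkhoff--Grothendieck
theorem, there are holomorphic frames $s_1,\dots,s_N$ on $\R^2$ whose
components $X_{ij}$ in the local frame are meromorphic at infinity. Then
$|s_j|\asymp|z|^{a_j}$, where $a_j=\max_i(t_i+\deg X_{ij})$ and $\deg$ is the
order of the pole. The sum $\sum a_j$ lies in finitely many translates of
$\Z$. It is at least the growth exponent of $s_1\wedge\dots\wedge s_N$, which
is the same for all such frames. Choose a frame that minimizes this sum.

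Let $Y_{ij}$ be the coefficient of $z^{a_j-t_i}$ in $X_{ij}$, or zero if
$a_j-t_i\notin\Z$. Columns of $Y$ whose $a_j$ differ modulo $\Z$ have disjoint
supports. So if $Y$ were singular, there would be a relation
$\sum_jY_{ij}c_j=0$ among columns whose $a_j$ agree modulo $\Z$. Choose $j_0$
with $a_{j_0}$ largest among those with $c_j\ne0$. Replacing $s_{j_0}$ by
$\sum_jc_jz^{a_{j_0}-a_j}s_j$ would give a frame with a smaller sum. Hence $Y$
is invertible. Since
\[
|z|^tX|z|^{-a}=e^{-i\theta t}\,Ye^{i\theta a}+o(1)\,,
\]
we obtain $h\asymp|z|^{2a}$. Invertibility of $Y$ also shows that $a\equiv t$
modulo $\Z$, after reordering, which proves the holonomy statement.

The same construction for $\wt E$ gives $b$. In these frames $H_0$ is entire,
and $P\to\one$ gives the first condition in (\ref{weights}). So $H_0$ is a
polynomial. The harmonic function $\log(\det h\det\wt h)$ equals
$2(\Tr a-\Tr b)\log|z|+O(1)$, so $\Tr a=\Tr b$ by the mean value property. Two
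choices of frames of the type (\ref{asym}) differ by entire matrices of
polynomial growth, and these form an equivalence.

{\it Necessity of polystability.} Let $\Pi$ and $\wt\Pi$ be the orthogonal
projectors onto the subbundles $W$ and $H_0W$, so that
$H\Pi=\wt\Pi H\Pi$. Here we use the metrics of the solution. The curvature
formula for a holomorphic subbundle is
$\pr_z\pr_\zb\log|w|^2=|D_z\Pi|^2-\Tr(\Pi F_{z\zb})$, and similarly for
$\wt w$. Adding these and using (\ref{bog}),
\begin{equation}
\pr_z\pr_\zb\log\bigl(|w|^2|\wt w|^2\bigr)
=|D_z\Pi|^2+|D_z\wt\Pi|^2+\frac18\,|\wt\Pi H-H\Pi|^2\,.
\label{sub}
\end{equation}
If $d(W)\le0$, then by (\ref{dgrowth}) this subharmonic function is bounded
above on $\R^2$, so it is constant. In that case $d(W)=0$, the projectors are
parallel, and $\wt\Pi H=H\Pi$, so the solution splits.

Thus every vortex solution has $d(W)\ge0$ for all $W$, and an irreducible one
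is stable. A general vortex solution is a sum of irreducible ones, so it is
polystable. A proper summand has $d(W)=0$, so a reducible solution is not
stable.

{\it Uniqueness.} An equivalence between the data of two vortex solutions
gives bounded, invertible maps $g,\wt g$ as in (\ref{compare}). The
subharmonic function $|g|^2+|\wt g|^2$ is bounded, hence constant. So $g$ and
$\wt g$ are parallel and $Hg^\dagger=\wt g^\dagger H'$, which implies
$Hg^\dagger g=\wt g^\dagger\wt gH$. The unitary maps $g(g^\dagger g)^{-1/2}$
and $\wt g(\wt g^\dagger\wt g)^{-1/2}$ therefore form a gauge equivalence.

{\it Existence.} By taking direct sums, we may assume that $(H_0,a,b)$ is
stable. Let $|z|<R_0$ contain the zeros of $\det H_0$. Choose smooth, positive
matrices $K,\wt K$ on $\R^2$ with
\begin{equation}
K=|z|^{2a}\,,\qquad\wt K=(H_0^\dagger)^{-1}KH_0^{-1}
\qquad\hbox{for }|z|\ge R_0\,.
\end{equation}
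In this outer region both metrics are flat and $P=\one$, so they solve
(\ref{master}) there. By (\ref{weights}), $\wt K\asymp|z|^{-2b}$, and
$\log(\det K\det\wt K)$ is bounded on $\R^2$.

For $R>R_0$, let $(h_R,\wt h_R)$ solve (\ref{master}) on $|z|\le R$, with
boundary values $(K,\wt K)$. These solutions all obey (\ref{lower}) with the
same $u_*$. A subsequence therefore converges in radial gauge, as
$R\to\infty$, to a vortex solution. Call its data $(H_0',a',b')$. We must show
that they are equivalent to $(H_0,a,b)$.

Let $(g_R,\wt g_R)$ be the identity map from the bundles with metrics
$(K,\wt K)$ to those with metrics $(h_R,\wt h_R)$, and set
\[
f_R=|g_R|^2+|\wt g_R|^2=\Tr(K^{-1}h_R)+\Tr(\wt K^{-1}\wt h_R)\,.
\]
The harmonic function $\log(\det h_R\det\wt h_R)$ is bounded independently of
$R$, because its boundary values are. The arithmetic-geometric mean inequality
then gives $f_R\ge1/C$. Let $M_R$ be the maximum of $f_R$ on $|z|\le R_0$. By
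(\ref{compare}), $f_R$ is subharmonic for $R_0<|z|<R$, and it equals $2N$ on
$|z|=R$. Hence
\begin{equation}
f_R\le\max(M_R,2N)\le CM_R\qquad\hbox{on }|z|\le R\,.
\end{equation}
So a subsequence of $M_R^{-1/2}(g_R,\wt g_R)$ converges to a bounded pair of
holomorphic maps into the limiting solution, intertwining the Higgs fields.
The pair is non-zero, since its squared norm has maximum 1 on $|z|\le R_0$. In
the frames (\ref{asym}) of the limit, it is a non-zero morphism $(V,\wt V)$
from $(H_0,a,b)$ to $(H_0',a',b')$. As $H_0'V=\wt VH_0$, the matrices $V$ and
$\wt V$ have the same rank $r\ge1$ over $\C(z)$.

Suppose that $r<N$. Let $W$ and $W'$ be the kernel and image of $V$, with
Pl\"ucker vectors $w$ and $w'$. The kernel and image of $\wt V$ are $H_0W$ and
$H_0'W'$. Choose a basis of $\C[z]^N$ whose first $N-r$ members span $W$, and
let $\xi$ be the exterior product of the others. Then
$(\bigwedge^rV)\xi=qw'$ for a non-zero polynomial $q$. Since $V$ is bounded
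and vanishes on $W$, at large $|z|$ we have
\[
|q|\,|w'|\le C\,\frac{|w\wedge\xi|}{|w|}\le C\,\frac{|z|^{\Tr a}}{|w|}\,.
\]
Thus $|w||w'|\le C|z|^{\Tr a}$, and in the same way
$|\wt w||\wt w'|\le C|z|^{-\Tr b}$. Multiplying these and using
(\ref{dgrowth}),
\begin{equation}
d(W)+d(W')\le0\,.
\end{equation}
But $d(W)>0$ by stability, and $d(W')\ge0$ because the limit is a vortex
solution. This contradiction shows that $r=N$.

Because $\Tr a=\Tr b$ and $\Tr a'=\Tr b'$, the polynomial $\det V\det\wt V$ is
bounded, so it is a non-zero constant. Hence $V$ and $\wt V$ have polynomial
inverses. In the weighted norms they are bounded, and the product of their
determinants has constant non-zero modulus, so the inverses are bounded too.
The morphism is an equivalence, and Theorem 2 is proved.

\head{6.\ Holonomy and non-abelian vortices}

When the vortex positions are distinct, the polystable data can be described
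completely. By a reflection we mean a matrix $\one-2nn^\dagger$ with $|n|=1$,
so reflections are labelled by points of $\CP^{N-1}$.

\begin{theorem}
Fix distinct points $z_1,\dots,z_k$ in $\R^2$. Gauge classes of vortex
solutions with these positions correspond bijectively to $k$-tuples of
reflections $(Q_1,\dots,Q_k)$ up to simultaneous conjugation, that is, to
points of
\begin{equation}
(\CP^{N-1})^k/U(N)\,.
\label{orient}
\end{equation}
A solution is irreducible if and only if the $Q_j$ act irreducibly on $\C^N$.
Its holonomy at infinity is conjugate to $Q_1Q_2\cdots Q_k$.
\end{theorem}

We use the Mehta--Seshadri theorem \cite{MeSe}, which holds in every genus
\cite{Sim90,Biq}. It states that unitary representations of the fundamental
group of a punctured compact Riemann surface, up to conjugation, correspond
bijectively to isomorphism classes of polystable parabolic bundles of
parabolic degree zero. Irreducible representations correspond to stable
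bundles, those whose proper subbundles all have negative parabolic degree. A
weight $\alpha\in[0,1)$ at a puncture corresponds to an eigenvalue
$e^{-2\pi i\alpha}$ of the local monodromy. Recall also that a parabolic
structure at $\zeta=0$ is the same as a metric
${\rm diag}(|\zeta|^{2\alpha_i})$ in some local frame, taken up to bounded
factors \cite{Sim90}.

Let $(H_0,a,b)$ be a weighted moduli matrix whose determinant has simple zeros
at the $z_j$. The metric $|z|^{2a}$ extends $E$ to a parabolic bundle on
$\CP^1$, with weights $\lceil a_i\rceil-a_i$ at infinity. At $z_j$, give the
line $L_j=\ker H_0(z_j)$ the weight $\frac12$, and the quotient the weight 0.
The parabolic degree is $-\Tr a+k/2=0$.

Near $z_j$, the Smith form of $H_0$ is ${\rm diag}(1,\dots,1,z-z_j)$. So
$m(W)$ is the number of $j$ for which $L_j$ lies in the fibre of $W$. The
degree of $W$ plus its weights at infinity is $-\nu(W)$, because $w$ has no
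finite zeros and $|w|\asymp|z|^{\nu(W)}$. The parabolic degree of $W$ is
therefore
\begin{equation}
-\nu(W)+\tfrac12m(W)=-\tfrac12d(W)\,,
\end{equation}
and the two notions of stability agree.

Every parabolic bundle of parabolic degree zero with these weights at the
$z_j$ arises in this way. The minimizing frame of section 5 supplies $a$, with
$\Tr a=k/2$. A product of factors $\one-\Pi_j+(z-z_j)\Pi_j$, with suitable
rank one projectors $\Pi_j$, gives a matrix $H_0$ with the required kernels.
Give its target the metric for which $H_0$ is an isometry at large $|z|$. A
minimizing frame there supplies $b$, with $\Tr b=k-\Tr a$.

Moreover, $H_0'VH_0^{-1}$ is regular at $z_j$ exactly when
$V(z_j)L_j\subset L_j'$. So equivalences correspond to parabolic isomorphisms,
and direct sums to direct sums. By Theorem 2 and the Mehta--Seshadri theorem,
vortex solutions correspond to unitary representations whose monodromy about
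each $z_j$ is a reflection. Choose loops about the $z_j$ that freely generate
the fundamental group, ordered so that a large anticlockwise circle has
monodromy $Q_1\cdots Q_k$. This circle runs clockwise about infinity, so its
monodromy is conjugate to $e^{-2\pi ia}$. That is also the holonomy of the
vortex solution, and Theorem 3 follows. The formula is exact, however strongly
the vortex cores overlap.

We can now answer the conjecture of \cite{MS} as it was stated. Let $H_0$ be
holomorphic, with $\det H_0$ having finitely many zeros. Removing polynomial
factors as in section 4, and then passing to Smith form, makes $H_0$ a
diagonal polynomial matrix by a change of frames. So a finite-energy solution
always exists, namely a sum of abelian vortices. If the zeros are simple, the
Smith form is ${\rm diag}(1,\dots,1,\prod_j(z-z_j))$. Every vortex solution
with these positions then solves the master equations for this one $H_0$.

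On $\R^2$, the gauge inequivalent solutions for such an $H_0$ are thus
labelled by (\ref{orient}). By Theorem 1 the same is true on $\HH^2$, since a
moduli matrix with these zeros is determined up to left multiplication by its
lines $L_j$. So uniqueness fails whenever $N,k\ge2$. In the integrable case
this failure is implicit in the solutions of \cite{EFNO}.

Next we decide when irreducible solutions exist on $\R^2$, allowing coincident
positions. The entry $(H_0)_{ij}$ has degree at most $b_i+a_j$, and $\det H_0$
has degree $\Tr a+\Tr b$. Some term of the determinant must saturate all its
bounds, so after reordering $b$, every $a_i+b_i$ is an integer. By
(\ref{bochner}) and (\ref{upper}), the diagonal entries of $h$ and
$\wt h^{-1}$ are positive and subharmonic. They cannot tend to zero, so
$a_i,b_i\ge0$. If the solution is irreducible and $N\ge2$, stability for the
$i$th coordinate line gives $a_i>0$. Then $k=\sum(a_i+b_i)\ge N$. Conversely,
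if $k\ge N$, reflections in $k$ vectors that span $\C^N$, no two of them
orthogonal, act irreducibly. Hence {\it for $N\ge2$, irreducible $k$-vortex
solutions exist on $\R^2$ if and only if $k\ge N$.}

The possible holonomies follow similarly. If $U\in U(N)$ has eigenvalues
$e^{2\pi i\tau_j}$ with $0\le\tau_j<1$, set $\kappa(U)=2\sum_j\tau_j$. Then
{\it $U$ is the holonomy of a $k$-vortex solution on $\R^2$ if and only if}
\begin{equation}
\det U=(-1)^k\,,\qquad\kappa(U)\le k\,,\qquad\kappa(U^\dagger)\le k\,.
\label{range}
\end{equation}
These conditions are necessary, because $U$ is conjugate to both
$e^{-2\pi ia}$ and $e^{2\pi ib}$, and $a$ and $b$ are non-negative with trace
$k/2$. For the converse we use the theorem of Djokovi\'c and Malzan \cite{DM},
that a unitary matrix of determinant $\pm1$ is a product of
$\max(\kappa(U),\kappa(U^\dagger))$ reflections. If (\ref{range}) holds,
adding pairs of equal reflections brings the number to $k$. By Theorem 3, $U$
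then occurs for every choice of $k$ distinct positions.

Finally, consider $N=k=2$ on $\R^2$, with $z_1=z_2$ allowed. By the
constraints above, stable data have
\[
a={\rm diag}(\tau,1-\tau)\,,\qquad b={\rm diag}(1-\tau,\tau)\,,
\qquad0<\tau\le\tfrac12\,.
\]
The entries of $H_0$ have degree at most 1, and an equivalence brings it to
the form $z{\bf 1}_2-Z$ with $Z$ constant. If $\tau=\frac12$, an eigenvector
of $Z$ has $d=0$. So $\tau<\frac12$, and equivalences are then pairs of
constant, upper triangular matrices. We need $Z_{21}\ne0$, since otherwise the
first basis vector $e_1$ has $d=2\tau-1<0$. In the basis
$e_1,(Z-z_1)e_1$,
\begin{equation}
H_0=\begin{pmatrix}z-z_1&0\\-1&z-z_2\end{pmatrix}\,.
\end{equation}
These data are stable. The vector $w=e_1$ has $d=2\tau$. Any other constant
direction has $\nu=1-\tau$ and $m\le1$, so $d\ge1-2\tau$. A non-constant $w$
has $\nu\ge1+\tau$ and $m\le\deg\det H_0=2$, so $d\ge2\tau$.

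The two reducible solutions supply the end points. For $\tau=0$ both vortices
lie in one diagonal entry of $H$, and for $\tau=\frac12$ they lie in different
entries. So for any two positions there is exactly one solution for each
$\tau\in[0,\frac12]$, with holonomy eigenvalues $e^{\pm2\pi i\tau}$. The
diagonal ansatz of \cite{MS} gives only the ends of this interval, and all the
solutions between them are irreducible.

\begin{thebibliography}{99}

\bibitem{HT} A.~Hanany and D.~Tong,
JHEP {\bf 0307} (2003) 037 [arXiv:hep-th/0306150].

\bibitem{ABEKY} R.~Auzzi, S.~Bolognesi, J.~Evslin, K.~Konishi and A.~Yung,
Nucl.\ Phys.\ B {\bf 673} (2003) 187 [arXiv:hep-th/0307287].

\bibitem{EINOS} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai,
Phys.\ Rev.\ Lett.\ {\bf 96} (2006) 161601 [arXiv:hep-th/0511088].

\bibitem{MS} N.~S.~Manton and N.~Sakai,
Maximally Non-Abelian Vortices from Self-dual Yang--Mills Fields
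[arXiv:1001.5236].

\bibitem{Witten} E.~Witten,
Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 121.

\bibitem{EFNO} M.~Eto, T.~Fujimori, M.~Nitta and K.~Ohashi,
All Exact Solutions of Non-Abelian Vortices from Yang--Mills Instantons
[arXiv:1207.5143].

\bibitem{GP} O.~Garc\'{\i}a-Prada,
Int.\ J.\ Math.\ {\bf 5} (1994) 1.

\bibitem{BGP} S.~B.~Bradlow and O.~Garc\'{\i}a-Prada,
Math.\ Ann.\ {\bf 304} (1996) 225 [arXiv:alg-geom/9401008].

\bibitem{BiGP} O.~Biquard and O.~Garc\'{\i}a-Prada,
J.\ Geom.\ Phys.\ {\bf 21} (1997) 238.

\bibitem{Wang} Y.~Wang,
Canad.\ Math.\ Bull.\ {\bf 51} (2008) 467.

\bibitem{VW} S.~Venugopalan and C.~T.~Woodward,
Classification of Affine Vortices [arXiv:1301.7052].

\bibitem{EKNOV} J.~Evslin, K.~Konishi, M.~Nitta, K.~Ohashi and W.~Vinci,
Non-Abelian Vortices with an Aharonov--Bohm Effect [arXiv:1310.1224].

\bibitem{Don92} S.~K.~Donaldson,
J.\ Geom.\ Phys.\ {\bf 8} (1992) 89.

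\bibitem{Moc} T.~Mochizuki,
Kobayashi--Hitchin Correspondence for Analytically Stable Bundles
[arXiv:1712.08978].

\bibitem{Sim88} C.~T.~Simpson,
J.\ Amer.\ Math.\ Soc.\ {\bf 1} (1988) 867.

\bibitem{Don83} S.~K.~Donaldson,
J.\ Diff.\ Geom.\ {\bf 18} (1983) 269.

\bibitem{Uhl} K.~K.~Uhlenbeck,
Commun.\ Math.\ Phys.\ {\bf 83} (1982) 31.

\bibitem{JT} A.~Jaffe and C.~H.~Taubes,
Vortices and Monopoles, Birkh\"auser, Boston, 1980, Chapter III.

\bibitem{MeSe} V.~B.~Mehta and C.~S.~Seshadri,
Math.\ Ann.\ {\bf 248} (1980) 205.

\bibitem{Sim90} C.~T.~Simpson,
J.\ Amer.\ Math.\ Soc.\ {\bf 3} (1990) 713.

\bibitem{Biq} O.~Biquard,
Bull.\ Soc.\ Math.\ France {\bf 119} (1991) 231.

\bibitem{DM} D.~\v{Z}.~Djokovi\'c and J.~Malzan,
Proc.\ Amer.\ Math.\ Soc.\ {\bf 73} (1979) 157.

\end{thebibliography}
\end{document}
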